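\documentclass{amsart}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SE}{\overline{\mathcal{SE}_N}}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\toN}{\to^{(N)}}
\newcommand{\hOm}{\widehat{\Omega}}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\title{Schur $Q$-functions at roots of unity and conformal embeddings}
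\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Edie-Michell and Wenzl describing the category of modules for the conformal embedding of $\mathfrak{sl}_N$ level $N$ into $\mathfrak{so}_{N^2-1}$ level $1$. The theorem classifies the simple objects, and gives their quantum dimensions and their fusion with the defining object. Our proof takes place in the Grothendieck ring, and uses no representation theory of Hecke-Clifford algebras. The Verlinde formula turns dimensions of morphism spaces into sums over $2^{N-1}$ sets of roots of unity, and an action of a Clifford algebra produces an orthogonal basis for the resulting inner product. After division by powers of $2$, this basis consists of the classes of the simple objects. The description of the interpolation categories $\E_q$ for generic $q$ follows by passing to a limit.
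\end{abstract}

\maketitle

\section{Introduction}

The conformal embedding $\mathcal{V}(\mathfrak{sl}_N,N)\subset\mathcal{V}(\mathfrak{so}_{N^2-1},1)$ determines an \'etale algebra $A$ in the modular category $\Ca$ of $\mathfrak{sl}_N$ at level $N$, and hence a fusion category $\Ca_A$ of $A$-modules. Edie-Michell and Snyder \cite{ES} defined a diagrammatic category $\mathcal{SE}_N$ whose semisimplification $\SE$ has Cauchy completion $\Ab(\SE)\simeq\Ca_A$. They also defined a family $\E_q$ which interpolates these categories.

The structure of $\Ab(\SE)$ was determined by Edie-Michell and Wenzl \cite{EW}. Starting from the work of Jones and Nazarov \cite{JN}, they construct irreducible representations of the Hecke-Clifford algebras at roots of unity, find their restriction rules, compute the weights of the categorical trace, and then match the simple summands of different tensor powers. Bergquist \cite{Ber} has since used towers of algebras to obtain the stable fusion rules in types $B$, $C$ and $D$.

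Our aim is to prove the theorem of \cite{EW} without constructing any of these representations. To state it we need some notation. We write $[k]=(q^k-q^{-k})/(q-q^{-1})$ and $\zeta_N=e^{2\pi i/4N}$.

\begin{defn}\label{def:intro}
A Young diagram $\la$ is strict if its $\ell(\la)$ non-zero rows have distinct lengths. Let $Y_N^<$ be the set of strict diagrams with $\la_1<N$, including $\emptyset$. For $\la,\mu\in Y_N^<$ write $\la\toN\mu$ if either $\mu$ is $\la$ with one box added, or $\la_1=N-1$ and $\mu$ is $\la$ with its first row deleted. For strict diagrams $\la,\mu$ set
\[
q_m=\prod_{j=1}^m i\,\frac{q^{j-1}+q^{1-j}}{q^j-q^{-j}},\qquad
q_\la=\prod_j q_{\la_j}\prod_{j<k}\frac{[\la_j-\la_k]}{[\la_j+\la_k]},\qquad
q_{(\la,\mu)}=q_\la q_\mu\prod_{j,k}\frac{q^{\la_j+\mu_k}+q^{-\la_j-\mu_k}}{q^{\la_j-\mu_k}+q^{\mu_k-\la_j}},
\]
where $j$ and $k$ in the last two formulae run over non-zero rows.
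\end{defn}

The main result is the following \cite[Theorem 1.2]{EW}.

\begin{thm}\label{thm:main}
Let $N\geq2$. Up to isomorphism, the simple objects of $\Ab(\SE)$ are indexed by
\[
\{\la:\la\in Y_N^<,\ \ell(\la)\text{ odd}\}\ \cup\ \{(\la,\pm):\la\in Y_N^<,\ \ell(\la)\text{ even}\}.
\]
The defining object has label $\square$, and
\begin{align*}
\square\otimes\la&\cong\bigoplus_{\la\toN\mu,\ \ell(\mu)\text{ even}}\big((\mu,+)\oplus(\mu,-)\big)\ \oplus\bigoplus_{\la\toN\mu,\ \ell(\mu)\text{ odd}}(\mu\oplus\mu),\\
\square\otimes(\la,\pm)&\cong\bigoplus_{\la\toN\mu,\ \ell(\mu)\text{ even}}\big((\mu,+)\oplus(\mu,-)\big)\ \oplus\bigoplus_{\la\toN\mu,\ \ell(\mu)\text{ odd}}\mu .
\end{align*}
The object $\la$, or each of the objects $(\la,\pm)$, has quantum dimension $q_\la/2^{\lfloor\ell(\la)/2\rfloor}$ evaluated at $q=\zeta_N$.
\end{thm}

For example, when $N=4$ there are twelve simple objects, with the following dimensions.
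\[
\begin{array}{c|c|c|c|c|c}
(\emptyset,\pm)&(1),\ (3)&(2)&((2,1),\pm),\ ((3,2),\pm)&((3,1),\pm)&(3,2,1)\\\hline
\rule{0pt}{3ex}1&\sqrt{4+2\sqrt2}&2+\sqrt2&\sqrt{2+\sqrt2}&1+\sqrt2&\sqrt2
\end{array}
\]

Letting $N\to\infty$ gives the companion result \cite[Theorem 1.3]{EW}, with the transcendental numbers as the dense set of parameters.

\begin{thm}\label{thm:generic}
Let $q\in\C$ be transcendental. Then $\Ab(\E_q)$ is semisimple. Its simple objects lie over the pairs $(\la,\mu)$ of strict diagrams: there is one object $(\la,\mu)$ if $\ell(\la)+\ell(\mu)$ is odd, and there are two objects $(\la,\mu,\pm)$ if it is even. Each has dimension $q_{(\la,\mu)}/2^{\lfloor(\ell(\la)+\ell(\mu))/2\rfloor}$.

The tensor product of $(\square,\emptyset)$ with a simple object over $(\la,\mu)$ is the sum of all simple objects over the pairs $(\la',\mu')$ obtained by adding a box to $\la$ or removing a box from $\mu$. The multiplicity is $2$ if $\ell(\la)+\ell(\mu)$ and $\ell(\la')+\ell(\mu')$ are both odd, and is $1$ otherwise. The rule for $(\emptyset,\square)$ is the same with adding and removing exchanged.
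\end{thm}

The proof of Theorem~\ref{thm:main} is a character argument. The category $\Ca_A$ contains a fermion $g$, and we work in the Grothendieck ring modulo $g=1$. We write down elements $Q_\la$ of this ring, show that they are orthogonal with $(Q_\la,Q_\la)=2^{\ell(\la)}$, and show that $Q_\la$ is divisible by $2^{\lfloor\ell(\la)/2\rfloor}$. The quotients are then too short to be anything but simple objects, up to sign. No result of \cite{EW} is used. From \cite{ES} we need the equivalence with $\Ca_A$ and, for Theorem~\ref{thm:generic} only, the basis theorem.

Several of the ideas have been used before. The pattern of orthogonality plus divisibility is the one by which Schur found the spin characters of the symmetric groups \cite{Sch,Joz}. Computing inner products of induced objects is a standard way to treat individual conformal embeddings, and Xu handled $N=4$ in \cite{Xu}; see also \cite[Appendix B]{KORS}. Setting $g=1$ is the numerical form of fermion condensation \cite{ALW}, which is applied to adjoint embeddings in \cite{Ber}. Our Clifford operators are a finite version of the neutral fermions which create the Schur $Q$-functions \cite{DJKM,Jing}, in the spirit of the treatment of Grassmannians in \cite{KS}. Finally, our Pieri rule is the quantum Chevalley rule of the Lagrangian Grassmannian \cite{KT} with the quantum parameter specialised. The sets of roots of unity we use, and related orthogonality relations on them, appear in Cheong's work on that ring \cite{Che}. We prove directly everything we need about the $Q_\la$.

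In Section~\ref{sec:prelim} we state the results that we quote, and characterise the numbers $q_\la$ by a recursion. In Section~\ref{sec:cliff} we construct the functions $Q_\la$; this section is elementary and involves no categories. In Section~\ref{sec:desc} we prove the two theorems.

\section{Preliminaries}\label{sec:prelim}

Our reference for fusion categories is \cite{EGNO}. Throughout, $N\geq2$.

\subsection{The categories $\E_q$, $\mathcal{SE}_N$ and $\Ca_A$}\label{sub:cats}

Let $\Ca$ be the modular category of $\mathcal V(\mathfrak{sl}_N,N)$-modules, or equivalently the semisimplified category for $U_q(\mathfrak{sl}_N)$ at $q=\zeta_N$. Its simple objects $V_\alpha$ are indexed by the set $P$ of dominant weights of level at most $N$. We write $\Lambda^a$ for the $a$-th fundamental object, $0<a<N$. The vector object $\Lambda^1$ tensor generates $\Ca$, and $\FPdim(\Lambda^1)=1/\sin(\pi/2N)$.

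Let $\D=\Ca_A$. We use the following standard facts \cite{KO,HKL,CKM}. The category $\D$ is fusion. The free module functor $F:\Ca\to\D$ is a dominant tensor functor, left adjoint to the forgetful functor. In particular every simple object of $\D$ is a summand of a power of $X:=F(\Lambda^1)$. The local modules in $\D$ form the braided category of $\mathcal V(\mathfrak{so}_{N^2-1},1)$-modules, on which the forgetful functor is restriction. Local modules lift to the Drinfeld centre of $\D$, with the reversed braiding \cite[Corollary 3.30]{DMNO}.

Let $g\in\D$ be the vector module of $\mathcal V(\mathfrak{so}_{N^2-1},1)$. It satisfies $g\otimes g\cong\one$ and has self-braiding $-1$. Thus $g$ has a half-braiding
\begin{equation}\label{eq:fermion}
c_M:g\otimes M\to M\otimes g\quad(M\in\D),\qquad\text{with}\qquad c_g=-\id_{g\otimes g}.
\end{equation}
The lowest weight space of $g$ is $\C^{N^2-1}=\mathfrak{sl}_N$, so the restriction of $g$ to $\Ca$ contains the adjoint object.

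The pivotal category $\E_q$ is defined by generators and relations in \cite[Definition 1.1]{ES}, and $\mathcal{SE}_N$ is an extension of $\E_{\zeta_N}$ \cite[Definition 1.3]{ES}. Their objects are words in $+$ and its dual $-$. About the relations we need only know that their coefficients lie in $\mathbb Q(i)[q^{\pm1},(q-q^{-1})^{-1}]$, and that $+$ has dimension $q_1=2i/(q-q^{-1})$. The category $\E_q$ is the specialisation of a category $\E_R$ with the same presentation over $R=\C[q^{\pm1},(q-q^{-1})^{-1}]$.

\begin{thm}[{\cite[Theorems 1.5 and 1.6, and Section 5]{ES}}]\label{thm:ES}\leavevmode
\begin{enumerate}[(a)]
\item There is a monoidal equivalence $\Ab(\SE)\simeq\D$ taking $+$ to $X$.
\item For any two words $s,t$, the module $\Hom_{\E_R}(s,t)$ has a finite $R$-basis of diagrams. For all sufficiently large $N$ these diagrams form a basis of $\Hom_{\SE}(s,t)$.
\end{enumerate}
\end{thm}

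\subsection{The Verlinde formula and branching rules}\label{sub:verlinde}

For a set $x=\{x_1,\dots,x_N\}$ of complex numbers put
\[
w(x)=\prod_{j<k}|x_j-x_k|.
\]
For $\beta\in P$ let $x_\beta$ be the set of eigenvalues of $\exp(-2\pi i(\beta+\rho)/2N)\in SU(N)$, where $\rho$ is the Weyl vector. The open alcove parameterises the regular conjugacy classes of $SU(N)$. Hence $\beta\mapsto x_\beta$ is a bijection from $P$ to the $N$-element subsets of the unit circle which have product $1$ and whose $2N$-th powers all coincide.

Let $\chi_\alpha$ be the character of $SU(N)$ with highest weight $\alpha$. The Kac-Peterson and Verlinde formulae \cite[Chapter 13]{Kac}, \cite[Chapter 3]{BK} say that the symmetric matrix $S$ of $\Ca$ is given by
\begin{equation}\label{eq:S}
S_{\alpha\beta}=C\,w(x_\beta)\,\chi_\alpha(x_\beta)
\end{equation}
for a constant $C>0$, and that $V_\alpha\mapsto\chi_\alpha(x_\beta)$ is a ring homomorphism $K_0(\Ca)\to\C$ for each $\beta$. We write it as $y\mapsto\chi_y(x_\beta)$. It takes duals to complex conjugates, and takes $\Lambda^a$ to the elementary symmetric function $e_a(x_\beta)$.

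The simple $\mathcal V(\mathfrak{so}_{N^2-1},1)$-modules are the vacuum $0$, the vector $v$, and one or two spin modules $s$. Let $b_{\tau\alpha}$ be the multiplicity of $V_\alpha$ in the module $\tau$, so that $b_0$ and $b_v$ describe $A$ and $g$ as objects of $\Ca$. We quote three classical facts.
\begin{enumerate}[(B1)]
\item The matrix $S'$ of $\mathfrak{so}_{N^2-1}$ at level $1$ satisfies $bS=S'b$ \cite{KW}, \cite[Section 4]{KO}.
\item In the columns $0$, $v$ and $s$ respectively, the sum of the rows $0$ and $v$ of $S'$ has entries $1,1,0$. The sum of the spin rows has entries $\kappa,-\kappa,0$, where $\kappa=1$ for odd $N$ and $\kappa=1/\sqrt2$ for even $N$ \cite{KW}.
\item The sum of the spin modules restricts to a multiple of $V_\rho$ \cite{KP,KW}.
\end{enumerate}
The conformal weights in the vacuum module are integers, and those in the vector module lie in $\frac12+\Z$. So $b_{0\alpha}b_{v\alpha}=0$ for all $\alpha$.

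\subsection{Strict Young diagrams}

For an edge $\la\toN\mu$, set $m_{\la\mu}=1$ if $\ell(\mu)>\ell(\la)$, and $m_{\la\mu}=2$ otherwise. The partial fraction argument in the next proof is a trigonometric form of Kerov's interlacing method; compare \cite{Pet}.

\begin{lem}\label{lem:dim}
Let $q=\zeta_N$. Then $q_{N-m}=q_m$ for $0\leq m\leq N$, and $q_\la>0$ for $\la\in Y_N^<$. Moreover $z_\la=q_\la$ is the only solution with $z_\emptyset=1$ of the linear system
\begin{equation}\label{eq:system}
q_1z_\la=\sum_{\la\toN\mu}m_{\la\mu}z_\mu\qquad(\la\in Y_N^<).
\end{equation}
\end{lem}

\begin{proof}
Put $\theta=\pi/2N$, so that $[k]=\sin k\theta/\sin\theta$ and $q_1=1/\sin\theta$. We have
\[
\frac{q_{m+1}}{q_m}=\frac{\cos m\theta}{\sin(m+1)\theta}=\frac{[N-m]}{[m+1]},
\]
so $q_m$ is the quantum binomial coefficient of $N$ over $m$. As $[k]>0$ for $0<k<2N$, the first two claims follow.

Fix $\la\in Y_N^<$. Let $\la^{j}$ be $\la$ with its $j$-th row increased by $1$, and let $(\la,1)$ be $\la$ with a row of length $1$ appended. The formula for $q_\la$ makes sense for these sequences, and gives $0$ if two rows are equal. Also $q_{(N,\mu)}=q_\mu$, since $q_N=1$ and $[N-k]=[N+k]$. So the equation to be checked is
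\begin{equation}\label{eq:res}
q_1q_\la=q_{(\la,1)}+2\sum_{j=1}^{\ell(\la)}q_{\la^j}.
\end{equation}
The numbers $y_m=\cos(2m+1)\theta$ with $0\leq m<N$ are distinct, and $y_a-y_b=-2\sin^2\theta\,[a+b+1][a-b]$. The residues of the rational function
\[
\frac1{t-y_0}\prod_k\frac{t-y_{\la_k-1}}{t-y_{\la_k}}
\]
at $y_0$ and at $y_{\la_j}$ are therefore
\[
\prod_k\frac{[\la_k-1]}{[\la_k+1]}=\frac{q_{(\la,1)}}{q_1q_\la}
\qquad\text{and}\qquad
\frac{[2\la_j]}{[\la_j+1][\la_j]}\prod_{k\neq j}\frac{[\la_j+1-\la_k][\la_j+\la_k]}{[\la_j+1+\la_k][\la_j-\la_k]}=\frac{2q_{\la^j}}{q_1q_\la}.
\]
The function behaves like $1/t$ at infinity, so the residues sum to $1$. This is \eqref{eq:res}.

The graph $\toN$ is strongly connected: we can build any diagram row by row, and can remove a first row after extending it to length $N-1$. By the Perron-Frobenius theorem, the eigenspace of $(m_{\la\mu})$ containing the positive vector $(q_\la)$ is one-dimensional.
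\end{proof}

\section{A representation of the Clifford algebra at roots of unity}\label{sec:cliff}

\subsection{The operators $\phi_a$}

Let $\Xi$ be the set of the $2N$ solutions of $\xi^{2N}=(-1)^{N-1}$. Let $\hOm$ be the set of subsets $x\subset\Xi$ which contain exactly one element of each pair $\{\xi,-\xi\}$. The squares of the elements of $x$ are the $N$ solutions of $t^N=(-1)^{N-1}$. It follows that $e_N(x)=\pm1$, and that
\begin{equation}\label{eq:N}
\prod_{\eta\in x\setminus\{\xi\}}(1-\eta^2/\xi^2)=N\qquad(\xi\in x).
\end{equation}
Let $\Omega=\{x\in\hOm:e_N(x)=1\}$. For complex functions on $\hOm$ and on $\Omega$ respectively, define
\[
\langle f,h\rangle=\sum_{x\in\hOm}w(x)f(x)\overline{h(x)},\qquad\qquad
(f,h)_\Omega=\frac{\sum_{x\in\Omega}w(x)f(x)\overline{h(x)}}{\sum_{x\in\Omega}w(x)}.
\]
We regard each $e_a$ both as a function on $\hOm$ and as the operator of multiplication by it. We set $e_a=0$ for $a<0$.

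\begin{defn}
For $\xi\in\Xi$ and $x\in\hOm$, let $x^\xi$ be obtained from $x$ by negating whichever of $\pm\xi$ it contains, and let
\[
E_x(\xi)=\prod_{\eta\in x}(1+\eta/\xi)=\sum_{r=0}^Ne_r(x)\xi^{-r}.
\]
Define operators on the functions on $\hOm$ by
\[
(\Phi_\xi f)(x)=E_x(\xi)f(x^\xi),\qquad\qquad\phi_a=\frac1{2N}\sum_{\xi\in\Xi}\xi^a\Phi_\xi\quad(a\in\Z).
\]
\end{defn}

Note that $E_x(\xi)\neq0$ if and only if $\xi\in x$.

\begin{lem}\label{lem:cliff}
The operators $\phi_a$ have the following properties.
\begin{enumerate}[(a)]
\item $\phi_a1=e_a$ for $-N<a\leq N$.
\item $\phi_a\phi_b+\phi_b\phi_a=2(-1)^a\delta_{a+b,0}$ for $|a+b|<2N$.
\item The adjoint of $\phi_a$ for $\langle\ ,\ \rangle$ is $\phi_a^*=(-1)^a\phi_{-a}$.
\item $e_1\phi_a-\phi_ae_1=2\phi_{a+1}$ and $e_N\phi_a=-\phi_ae_N$.
\item $\sum_{r=0}^N(-1)^re_r\phi_{a-r}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $|k|<2N$ we have $\sum_{\xi\in\Xi}\xi^k=2N\delta_{k,0}$. This gives (a).

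For $\eta\neq\pm\xi$ we have
\[
(\Phi_\xi\Phi_\eta f)(x)=\frac{\eta-\xi}{\eta+\xi}\,E_x(\xi)E_x(\eta)\,f\big((x^\xi)^\eta\big),
\]
which is antisymmetric in $\xi$ and $\eta$. Also $\Phi_\xi^2=0$, as $\xi$ cannot lie in both $x$ and $x^\xi$. If $\xi\in x$, then \eqref{eq:N} gives
\begin{equation}\label{eq:EE}
E_x(\xi)E_{x^\xi}(-\xi)=4N.
\end{equation}
Thus $\Phi_\xi\Phi_\eta+\Phi_\eta\Phi_\xi=4N\delta_{\xi,-\eta}$ for all $\xi,\eta\in\Xi$. Multiplying by $\xi^a\eta^b$ and summing gives (b).

For $\xi\in x$, equation \eqref{eq:N} also gives
\[
\frac{w(x^\xi)}{w(x)}=\prod_{\eta\in x\setminus\{\xi\}}\frac{|\xi+\eta|}{|\xi-\eta|}=\frac{|E_x(\xi)|^2}{4N}.
\]
Together with \eqref{eq:EE} this says that $w(x)E_x(\xi)=w(x^\xi)\overline{E_{x^\xi}(-\xi)}$. Hence $\Phi_\xi^*=\Phi_{-\xi}$, which implies (c).

Part (d) holds because $e_1(x)-e_1(x^\xi)=2\xi$ and $e_N(x^\xi)=-e_N(x)$ for $\xi\in x$. Finally, the operator in (e) sends $f$ to the function $x\mapsto\frac1{2N}\sum_\xi\xi^aE_x(-\xi)E_x(\xi)f(x^\xi)$, and $E_x(-\xi)E_x(\xi)=0$ for every $\xi$.
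\end{proof}

\subsection{The functions $Q_\la$}

\begin{defn}
For $\la\in Y_N^<$ with $\ell$ rows, let $Q_\la=\phi_{\la_1}\cdots\phi_{\la_\ell}1$. In particular $Q_\emptyset=1$ and $Q_{(a)}=e_a$.
\end{defn}

\begin{prop}\label{prop:Q}
The restrictions of the $Q_\la$ to $\Omega$ satisfy the following.
\begin{enumerate}[(a)]
\item $(Q_\la,Q_\mu)_\Omega=2^{\ell(\la)}\delta_{\la\mu}$.
\item $e_1Q_\la=\sum_{\la\toN\mu}m_{\la\mu}Q_\mu$.
\item If $\la=(a,\mu)$ has first row $a$, then
\[
Q_\la=(-1)^{\ell(\mu)}e_aQ_\mu+2\sum_{j=1}^{\ell(\mu)}p_j\,Q_{\mu\setminus\mu_j}
\]
for some $p_j\in\Z[e_1,\dots,e_{N-1}]$. Here $\mu\setminus\mu_j$ is $\mu$ with its $j$-th row deleted.
\end{enumerate}
\end{prop}

\begin{proof}
Let $0<a,b<N$. By Lemma~\ref{lem:cliff}, the $\phi_a$ square to zero and anticommute with each other and with $\phi_0$ and $\phi_N$. Furthermore
\begin{equation}\label{eq:CAR}
\phi_a^*\phi_b+\phi_b\phi_a^*=2\delta_{ab},\qquad\phi_a^*1=\phi_a^*e_N=0.
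\end{equation}

(a) Write $\ell=\ell(\la)$. The function $1+e_N$ is twice the indicator function of $\Omega$, so $(Q_\la,Q_\mu)_\Omega$ is the ratio of $\langle(1+e_N)Q_\la,Q_\mu\rangle$ to $\langle1+e_N,1\rangle$. We have $(1+e_N)Q_\la=\phi_{\la_1}\cdots\phi_{\la_\ell}(1+(-1)^\ell e_N)$, so \eqref{eq:CAR} gives
\[
\langle(1+e_N)Q_\la,Q_\mu\rangle=2^\ell\delta_{\la\mu}\,\langle1+(-1)^\ell e_N,1\rangle .
\]
Now $\langle e_N,1\rangle=0$, because $1$ and $e_N$ are eigenvectors of the self-adjoint operator $\phi_0$ with eigenvalues $1$ and $-1$. The claim follows.

(b) Commuting $e_1$ to the right and using $e_1=\phi_11$, we get
\[
e_1Q_\la=2\sum_{j=1}^\ell\phi_{\la_1}\cdots\phi_{\la_j+1}\cdots\phi_{\la_\ell}1+\phi_{\la_1}\cdots\phi_{\la_\ell}\phi_11 .
\]
Terms with a repeated index vanish. The other terms are those of the claim, except that for $\la_1=N-1$ the first one contains $\phi_N$. In that case
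\[
\phi_N\phi_{\la_2}\cdots\phi_{\la_\ell}1=(-1)^{\ell-1}\phi_{\la_2}\cdots\phi_{\la_\ell}e_N=e_NQ_{(\la_2,\dots,\la_\ell)},
\]
and $e_N=1$ on $\Omega$.

(c) Lemma~\ref{lem:cliff}(e) expresses each $\phi_k$ through $\phi_{k-1},\dots,\phi_{k-N}$. Applying it repeatedly, we can write $\phi_a$ as a combination of $\phi_0,\phi_{-1},\dots,\phi_{1-N}$, that is,
\[
\phi_a=h_0\phi_0+\sum_{b=1}^{N-1}h_b\phi_b^*\qquad\text{with }h_b\in\Z[e_1,\dots,e_N].
\]
Evaluating on $1$ shows that $h_0=e_a$ as a function. Now evaluate on $Q_\mu$. We have $\phi_0Q_\mu=(-1)^{\ell(\mu)}Q_\mu$. By \eqref{eq:CAR}, $\phi_b^*Q_\mu$ is $\pm2Q_{\mu\setminus\mu_j}$ if $b=\mu_j$, and is $0$ if $b$ is not a row of $\mu$. Restricting to $\Omega$ gives the claim.
\end{proof}

\section{Description of the categories $\Ab(\SE)$ and $\Ab(\E_q)$}\label{sec:desc}

\subsection{The Grothendieck ring modulo the fermion}

Since $g$ is central, we can form the ring
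\[
K=K_0(\D)/(g-1)K_0(\D).
\]
It has a $\Z$-basis given by the orbits of $g\otimes-$ on the simple objects of $\D$. Call an object $M$ \emph{fixed} if $g\otimes M\cong M$. An orbit is either a fixed simple object, or a \emph{pair} $\{M,g\otimes M\}$ of distinct simple objects. The form
\[
(M,M')=\dim\Hom_\D(M,M')+\dim\Hom_\D(M,g\otimes M')
\]
descends to $K$. The orbits are orthogonal for it. A pair has norm $(M,M)=1$, and a fixed simple object has norm $2$.

\begin{prop}\label{prop:measure}
For $y,y'\in K_0(\Ca)$ we have $(Fy,Fy')=(\chi_y,\chi_{y'})_\Omega$.
\end{prop}

\begin{proof}
Let $n=b_0+b_v$ be the vector of multiplicities of $A\oplus g$ in $\Ca$. By (B1) and (B2) we have $nS=n$, and $\big(\sum_sb_s\big)S=\kappa(b_0-b_v)$. As $b_0$ and $b_v$ have disjoint supports, (B3) shows that $n_\beta$ is a constant multiple of $|S_{\rho\beta}|$. By \eqref{eq:S} and the Weyl character formula,
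\[
|S_{\rho\beta}|=C\prod_{j<k}|x_j^2-x_k^2|,\qquad\text{where }x_\beta=\{x_1,\dots,x_N\}.
\]
This is non-zero exactly when the $x_j^2$ are distinct. They are then the $N$ solutions of an equation $t^N=c$, and $c=(-1)^{N-1}$ because their product is $1$. So $n_\beta\neq0$ exactly when $x_\beta\in\Omega$. Every element of $\Omega$ is some $x_\beta$, and all of them have the same set of squares. Hence the non-zero $n_\beta$ are all equal, and
\[
n_\alpha=\sum_\beta n_\beta S_{\alpha\beta}=C'\sum_{x\in\Omega}w(x)\chi_\alpha(x)
\]
for a constant $C'$. Since $n_0=1$, this reads $n_\alpha=(\chi_\alpha,1)_\Omega$. For objects $U,W$ of $\Ca$, duality and adjunction now give
\[
(FU,FW)=\dim\Hom_\Ca(U\otimes W^*,A\oplus g)=(\chi_U\overline{\chi_W},1)_\Omega=(\chi_U,\chi_W)_\Omega.\qedhere
\]
\end{proof}

Both forms are positive definite, so $Fy=0$ in $K$ if and only if $\chi_y$ vanishes on $\Omega$. We may therefore identify the image of $K_0(\Ca)$ in $K$ with a ring of functions on $\Omega$, isometrically. Under this identification $F(\Lambda^a)=e_a$. By Proposition~\ref{prop:Q}(c) and induction, every $Q_\la$ lies in this ring. From now on we view $Q_\la$ as an element of $K$.

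\begin{lem}\label{lem:fixed}
For $0<a<N$ the object $F(\Lambda^a)$ is simple and fixed.
\end{lem}

\begin{proof}
Let $M=F(\Lambda^a)$. As the level is at least $2$, the product $\Lambda^a\otimes(\Lambda^a)^*$ decomposes as it does for $SU(N)$, and so contains the adjoint object. Hence $\Hom_\D(M,g\otimes M)\cong\Hom_\Ca(\Lambda^a\otimes(\Lambda^a)^*,g)\neq0$. On the other hand $(M,M)=(Q_{(a)},Q_{(a)})_\Omega=2$. So both $\End_\D(M)$ and $\Hom_\D(M,g\otimes M)$ are one-dimensional.
\end{proof}

Let $J\subseteq K$ be the span of the classes of all fixed objects. It is a two-sided ideal, and it contains $e_1,\dots,e_{N-1}$. A fixed object contains the two members of a pair equally often. So in an element of $J$, every pair has an even coefficient.

\begin{lem}\label{lem:split}
We have $J\cdot J\subseteq2K$.
\end{lem}

\begin{proof}
Let $f_1:g\otimes M_1\to M_1$ and $f_2:g\otimes M_2\to M_2$ be isomorphisms. Suppressing associators, we obtain two isomorphisms $g\otimes M_1\otimes M_2\to M_1\otimes M_2$, namely
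\[
s_1=f_1\otimes\id,\qquad s_2=(\id\otimes f_2)(c_{M_1}\otimes\id).
\]
Naturality of $c$ and \eqref{eq:fermion} give
\[
c_{M_1}(\id_g\otimes f_1)=(f_1\otimes\id_g)\,c_{g\otimes M_1}=-(f_1\otimes\id_g)(\id_g\otimes c_{M_1}),
\]
and therefore $s_2(\id_g\otimes s_1)=-s_1(\id_g\otimes s_2)$. So the automorphism $T=s_2s_1^{-1}$ of $M_1\otimes M_2$ satisfies $Ts_1=-s_1(\id_g\otimes T)$. Write $M_1\otimes M_2=\bigoplus_{t\neq0}W_t$ for the decomposition into generalised eigenobjects of $T$. Then $s_1$ restricts to isomorphisms $g\otimes W_t\cong W_{-t}$. Thus $W_t=W_{-t}$ in $K$, and the class of $M_1\otimes M_2$ lies in $2K$.
\end{proof}

\subsection{The category $\Ab(\SE)$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:ES}(a) we may work in $\D$. Put $q=\zeta_N$.

We first claim that $Q_\la\in2^kK$ if $\ell(\la)=2k$, and that $Q_\la\in2^kJ$ if $\ell(\la)=2k+1$. This is clear for $k=0$, and we induct on $\ell(\la)$ using Proposition~\ref{prop:Q}(c). If $\ell(\la)=2k$, the first term there lies in $J\cdot2^{k-1}J\subseteq2^kK$, and the others lie in $2\cdot2^{k-1}K$. If $\ell(\la)=2k+1$, the first term lies in $J\cdot2^kK$, and the others lie in $2\cdot2^{k-1}J$. This proves the claim. So we have elements
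\[
u_\la=Q_\la/2^{\lfloor\ell(\la)/2\rfloor}\in K,
\]
which are mutually orthogonal by Proposition~\ref{prop:Q}(a). If $\ell(\la)$ is even then $u_\la$ has norm $1$, so it is a pair, up to sign. If $\ell(\la)$ is odd then $u_\la$ has norm $2$ and lies in $J$. A pair occurring in it would contribute at least $4$ to the norm, so $u_\la$ is a fixed simple object, up to sign.

Next let $d$ be either the Frobenius-Perron dimension or the quantum dimension of $\Ab(\SE)$. In both cases $d$ is a ring homomorphism on $K_0(\D)$ with $d(X)=q_1$. As $X$ is fixed, $d(g)=1$, and $d$ descends to $K$. By Proposition~\ref{prop:Q}(b) the numbers $d(Q_\la)$ solve \eqref{eq:system}. Lemma~\ref{lem:dim} then gives
\[
d(u_\la)=q_\la/2^{\lfloor\ell(\la)/2\rfloor}>0 .
\]
Taking $d=\FPdim$ shows that all the signs above are positive. We call the corresponding simple object $\la$ when $\ell(\la)$ is odd. When $\ell(\la)$ is even we call the two members of the pair $(\la,\pm)$, in either order, except that we take $(\emptyset,+)=\one$. These objects are pairwise non-isomorphic, they have the stated quantum dimensions, and $\square=X$.

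Dividing Proposition~\ref{prop:Q}(b) by $2^{\lfloor\ell(\la)/2\rfloor}$ gives
\[
e_1u_\la=\sum_{\la\toN\mu}m_{\la\mu}\,2^{\lfloor\ell(\mu)/2\rfloor-\lfloor\ell(\la)/2\rfloor}\,u_\mu .
\]
Checking the three cases $\ell(\mu)-\ell(\la)\in\{-1,0,1\}$, we see that the coefficient of $u_\mu$ is $1$ if $\ell(\la)$ is even and $\ell(\mu)$ is odd, and is $2$ otherwise. For any $M$ the object $X\otimes M$ is fixed, so it contains $(\mu,+)$ and $(\mu,-)$ equally often. The stated fusion rules follow.

Finally, our list contains $\one$ and is closed under taking simple summands of $X\otimes-$. Every simple object of $\D$ is a summand of a power of $X$, so the list is complete.
\end{proof}

\subsection{The category $\Ab(\E_q)$ for generic $q$}

We pass to the limit using an ultraproduct. This method for interpolation categories is due to Deligne; see \cite{Har}.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
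Fix a non-principal ultrafilter on the integers $N\geq2$. Let $L$ be the corresponding ultrapower of $\C$, and let $\D_\infty$ be the ultraproduct of the categories $\Ab(\SE)$. This is an $L$-linear pivotal category. Its objects are sequences of objects, and its morphism spaces are the ultraproducts of the morphism spaces. Make $L$ an $R$-algebra by sending the variable to $\zeta=(\zeta_N)_N$. By Theorem~\ref{thm:ES}(b), the natural pivotal functor $\E_R\otimes_RL\to\D_\infty$ is fully faithful.

The field $L$ is algebraically closed and has the cardinality of $\C$. The element $\zeta$ is transcendental, since the $\zeta_N$ are distinct. So there is a field isomorphism $L\cong\C$ which fixes $i$ and sends $\zeta$ to the given number $q$. It identifies $\E_R\otimes_RL$ with $\E_q$.

For strict diagrams $\la,\mu$ and $N>\la_1+\mu_1+1$, let
\[
\nu_N(\la,\mu)=(N-\mu_{\ell(\mu)},\dots,N-\mu_1,\la_1,\dots,\la_{\ell(\la)})\in Y_N^<.
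\]
This diagram has $\ell(\la)+\ell(\mu)$ rows, and distinct pairs give distinct diagrams for large $N$. The sequences of simple objects $\nu_N(\la,\mu)$ or $(\nu_N(\la,\mu),\pm)$ define objects $(\la,\mu)$ or $(\la,\mu,\pm)$ of $\D_\infty$. Each has endomorphism algebra $L$, and there are no non-zero morphisms between different ones. Their finite direct sums therefore form a semisimple full subcategory $\mathcal S$.

The edges $\toN$ leaving $\nu_N(\la,\mu)$ add a box to $\la$ or remove a box from $\mu$. Here deleting a row of length $N-1$ corresponds to removing a row of length $1$ from $\mu$. The edges arriving at $\nu_N(\la,\mu)$ come from the pairs obtained by removing a box from $\la$ or adding a box to $\mu$. So Theorem~\ref{thm:main} gives the stated rule for tensoring with $+=(\square,\emptyset)$, and Frobenius reciprocity gives the rule for $-=(\emptyset,\square)$. By these rules every word in $+$ and $-$ lies in $\mathcal S$, and every simple object of $\mathcal S$ occurs in some word. Hence $\Ab(\E_q)\simeq\mathcal S$.

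It remains to compute the dimensions. At $q=\zeta_N$ we have $q_{N-m}=q_m$, $[2N-k]=[k]$, and
\[
\frac{[N-\mu_k-\la_j]}{[N-\mu_k+\la_j]}=\frac{q^{\la_j+\mu_k}+q^{-\la_j-\mu_k}}{q^{\la_j-\mu_k}+q^{\mu_k-\la_j}}.
\]
Thus $q_{\nu_N(\la,\mu)}$ is the value at $\zeta_N$ of $q_{(\la,\mu)}$, which is a rational function over $\mathbb Q(i)$ independent of $N$. The dimension formula now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{DMNO13}

\bibitem[ALW19]{ALW} D.~Aasen, E.~Lake and K.~Walker, \emph{Fermion condensation and super pivotal categories}, J. Math. Phys. 60 (2019), 121901.

\bibitem[BK01]{BK} B.~Bakalov and A.~Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Amer. Math. Soc., 2001.

\bibitem[Ber26]{Ber} A.~Bergquist, \emph{Clifford BMW categories and conformal embeddings of types B, C and D}, arXiv:2611.07221.

\bibitem[Che17]{Che} D.~Cheong, \emph{Quantum multiplication operators for Lagrangian and orthogonal Grassmannians}, arXiv:1704.00403.

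\bibitem[CKM24]{CKM} T.~Creutzig, S.~Kanade and R.~McRae, \emph{Tensor categories for vertex operator superalgebra extensions}, Mem. Amer. Math. Soc. 295 (2024).

\bibitem[DJKM82]{DJKM} E.~Date, M.~Jimbo, M.~Kashiwara and T.~Miwa, \emph{Transformation groups for soliton equations IV}, Physica D 4 (1982), 343--365.

\bibitem[DMNO13]{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013), 135--177.

\bibitem[EGNO15]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem[EMS25]{ES} C.~Edie-Michell and N.~Snyder, \emph{Interpolation categories for conformal embeddings}, arXiv:2503.13641.

\bibitem[EMW25]{EW} C.~Edie-Michell and H.~Wenzl, \emph{Hecke-Clifford algebras at roots of unity and conformal embeddings}, arXiv:2504.07201.

\bibitem[Har16]{Har} N.~Harman, \emph{Deligne categories as limits in rank and characteristic}, arXiv:1601.03426.

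\bibitem[HKL15]{HKL} Y.-Z.~Huang, A.~Kirillov, Jr. and J.~Lepowsky, \emph{Braided tensor categories and extensions of vertex operator algebras}, Comm. Math. Phys. 337 (2015), 1143--1159.

\bibitem[Jin91]{Jing} N.~Jing, \emph{Vertex operators, symmetric functions, and the spin group $\Gamma_n$}, J. Algebra 138 (1991), 340--398.

\bibitem[JN99]{JN} A.~Jones and M.~Nazarov, \emph{Affine Sergeev algebra and $q$-analogues of the Young symmetrizers for projective representations of the symmetric group}, Proc. London Math. Soc. 78 (1999), 481--512.

\bibitem[J\'oz89]{Joz} T.~J\'ozefiak, \emph{Characters of projective representations of symmetric groups}, Exposition. Math. 7 (1989), 193--247.

\bibitem[Kac90]{Kac} V.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[KO02]{KO} A.~Kirillov, Jr. and V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. 171 (2002), 183--227.

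\bibitem[KORS20]{KORS} Z.~Komargodski, K.~Ohmori, K.~Roumpedakis and S.~Seifnashri, \emph{Symmetries and strings of adjoint QCD$_2$}, arXiv:2008.07567.

\bibitem[KP81]{KP} V.~Kac and D.~Peterson, \emph{Spin and wedge representations of infinite-dimensional Lie algebras and groups}, Proc. Nat. Acad. Sci. U.S.A. 78 (1981), 3308--3312.

\bibitem[KS10]{KS} C.~Korff and C.~Stroppel, \emph{The $\widehat{\mathfrak{sl}}(n)_k$-WZNW fusion ring: a combinatorial construction and a realisation as quotient of quantum cohomology}, Adv. Math. 225 (2010), 200--268.

\bibitem[KT03]{KT} A.~Kresch and H.~Tamvakis, \emph{Quantum cohomology of the Lagrangian Grassmannian}, J. Algebraic Geom. 12 (2003), 777--810.

\bibitem[KW88]{KW} V.~Kac and M.~Wakimoto, \emph{Modular and conformal invariance constraints in representation theory of affine algebras}, Adv. Math. 70 (1988), 156--236.

\bibitem[Pet10]{Pet} L.~Petrov, \emph{Random walks on strict partitions}, J. Math. Sci. 168 (2010), 437--463.

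\bibitem[Sch11]{Sch} I.~Schur, \emph{\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. 139 (1911), 155--250.

\bibitem[Xu98]{Xu} F.~Xu, \emph{New braided endomorphisms from conformal inclusions}, Comm. Math. Phys. 192 (1998), 349--403.

\end{thebibliography}

\end{document}
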